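\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZZ}{\mathbb{Z}_{\geq 0}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{Projections of weak $k$-antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak $k$-antichain is a subset of $\ZZ^n$ containing no sequence of $k+1$ points which increases strictly in every coordinate. For $k=1$, Janzer determined the least possible sum of the sizes of the $(n-1)$-dimensional projections of such a set in terms of its size. We solve this problem for every $k$, every size and projections of every dimension $d<n$, by showing that one explicit set is optimal for all $d$ at once. We also show that if a weak $k$-antichain has $t^n-(t-k)^n$ points, with $t\geq k$ real, then its $d$-dimensional projections have total size at least $\binom{n}{d}t^d$. When $n\geq 3$ and $t$ is an integer, equality holds precisely when the set lies in a product of $n$ sets of size $t$.
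\end{abstract}

\section{Introduction}

For $x,y\in\ZZ^n$, write $x\ll y$ if $x_i<y_i$ for every $i\in[n]=\{1,\dots,n\}$. We call $A\subseteq\ZZ^n$ a \textit{weak $k$-antichain} if it contains no chain $x^{(0)}\ll x^{(1)}\ll\dots\ll x^{(k)}$. For $k=1$ these sets are known as \textit{weak antichains}. Given $J\subseteq[n]$, let $p_J(x)=(x_j)_{j\in J}$, and write $\pi_i$ for $p_{[n]\setminus\{i\}}$. We are interested in the sums
\[\sigma_d(A)=\sum_{|J|=d}|p_J(A)|.\]
Throughout, $n\geq 2$, $k\geq 1$ and $1\leq d\leq n-1$, unless stated otherwise. Engel, Mitsis, Pelekis and Reiher \cite{EMPR} proved that $\sigma_{n-1}(A)\geq|A|$ for finite weak antichains, and asked for the best bound in terms of $|A|$. This was found by Janzer, using a total order which is defined below.

\begin{theorem}[Janzer \cite{Janzer}]\label{theorem_janzer}
Among weak antichains in $\ZZ^n$ of a given size, $\sigma_{n-1}$ is minimised by an initial segment of the balanced order on $\{x\in\ZZZ^n: \min_i x_i=0\}$.
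\end{theorem}

This is the case $k=1$, $d=n-1$ of the following question.

\begin{question}\label{question_main}
How small can $\sigma_d(A)$ be for a weak $k$-antichain $A\subseteq\ZZ^n$ of size $m$?
\end{question}

For $k\geq m$ there is no restriction on $A$. In that case the answer for $d=n-1$ follows from work of Bollob\'as and Leader \cite{BL}. Lev and Rudnev \cite{LR} gave a direct proof, showed that the minimiser is essentially unique for certain $m$, and also treated $d=1$. Sets with no long chains have been studied in the continuous setting by Pelekis and Vlas\'ak \cite{PV} and by Dong and Mu \cite{DM}, who obtained sharp bounds on their Hausdorff measure by splitting them into $k$ antichains. In our setting such a splitting shows that
\[\gap_k(A)=k\sigma_{n-1}(A)-|A|\]
is non-negative. However, for $n\geq3$, applying Theorem \ref{theorem_janzer} to the $k$ parts gives a bound on $\gap_k$ which is asymptotically too small by a factor of at least $k$.\medskip

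We answer Question \ref{question_main} for all values of the parameters. Let
\[X_{n,k}=\{x\in\ZZZ^n: x_i<k\text{ for some }i\}.\]
The smallest coordinate increases strictly along a chain, so $X_{n,k}$ is a weak $k$-antichain. To each $x\in\ZZZ^n$ associate the set of positive integers $V(x)=\{n(x_i-1)+i: x_i>0\}$, and write $x\prec y$ if the largest element of $V(x)\triangle V(y)$ belongs to $V(y)$. In other words, we find the largest value taken by $x$ or $y$ on the coordinates where they differ, and the point taking this value in the latest such coordinate comes second. Following \cite{Janzer}, we call $\prec$ the \textit{balanced order}; it is the cube order of \cite{BL,LR}.

\begin{restatable}{theorem}{exactresult}\label{theorem_exact}
Let $A\subseteq\ZZ^n$ be a finite weak $k$-antichain, and let $I$ be the initial segment of the balanced order on $X_{n,k}$ with $|I|=|A|$. Then $\sigma_d(A)\geq\sigma_d(I)$ for all $1\leq d\leq n-1$.
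\end{restatable}

The corresponding statement inside an arbitrary box is also true (Theorem \ref{theorem_box}). Next we give a bound in closed form. Write $u_+=\max(u,0)$ and $\phi_k(t)=t^n-(t-k)_+^n$. This function is continuous, strictly increasing and unbounded on $t\geq0$, and $\phi_k(1)=1$. Let $g_k(n,m)$ be the minimum of $\gap_k$ over weak $k$-antichains of size $m$ in $\ZZ^n$.

\begin{restatable}{theorem}{explicitresult}\label{theorem_explicit}
If $A\subseteq\ZZ^n$ is a weak $k$-antichain and $|A|=\phi_k(t)$ with $t\geq1$ real, then
\[\sigma_d(A)\geq\binom{n}{d}t^d\qquad\text{for all }1\leq d\leq n-1.\]
Furthermore, for fixed $n\geq3$ and $k\geq1$, as $m\to\infty$ we have
\[g_k(n,m)=\tfrac12(n-1)(nk^n)^{1/(n-1)}\,m^{1-1/(n-1)}+O\big(m^{1-2/(n-1)}\big).\]
\end{restatable}

For each positive integer $t=N$, the first bound is attained by $A_N=X_{n,k}\cap[0,N-1]^n$. The main term of $g_1(n,m)$ was determined in \cite{Janzer}.

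Our last main result concerns the cases of equality, and appears to be new even for $k=1$. Say that $A$ \textit{minimises} $\sigma_d$ if no weak $k$-antichain of the same size has a smaller value of $\sigma_d$.

\begin{restatable}{theorem}{extremalresult}\label{theorem_extremal}
Let $A\subseteq\ZZ^n$ be a finite weak $k$-antichain and let $1\leq d\leq n-1$.
\begin{enumerate}[(i)]
\item If $A$ minimises $\sigma_d$, then it minimises $\sigma_{d'}$ for every $1\leq d'\leq d$.
\item Suppose that $n\geq3$ and $|A|=\prod_iN_i-\prod_i(N_i-k)_+$, where $N_1,\dots,N_n$ are positive integers, any two of which differ by at most $1$. Then $A$ minimises $\sigma_d$ if and only if $A\subseteq S_1\times\dots\times S_n$ for some sets $S_i$ whose sizes are $N_1,\dots,N_n$ in some order.
\end{enumerate}
\end{restatable}

As in \cite{Janzer}, we begin by replacing $A$ with a down-set in $X_{n,k}$. This is the main new step. In place of the compressions used there, we use algebraic shifting, and show that shifting a weak $k$-antichain always gives a subset of $X_{n,k}$. We then sort the points of the down-set by their number of non-zero coordinates. The points with no zero coordinate form a translate of a down-set in $X_{n,k-1}$, which allows induction on $k$. The remaining points are controlled by the shadow inequalities of Frankl, F\"uredi and Kalai \cite{FFK}. We carry this out first for Theorem \ref{theorem_explicit}, where the argument is simplest, and then for Theorem \ref{theorem_exact}. Theorem \ref{theorem_extremal} comes from examining equality in these steps.

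\section{Shifting to a down-set in $X_{n,k}$}

We write $x\leq y$ if $x_i\leq y_i$ for all $i$, and call $D\subseteq\ZZZ^n$ a \textit{down-set} if $0\leq x\leq y$ and $y\in D$ imply $x\in D$. This section is devoted to the following lemma.

\begin{lemma}\label{lemma_downset}
For every finite weak $k$-antichain $A\subseteq\ZZ^n$ there is a down-set $D\subseteq X_{n,k}$ with $|D|=|A|$ and the following properties.
\begin{enumerate}[(i)]
\item $|p_J(D)|\leq|p_J(A)|$ for every $J\subseteq[n]$.
\item If equality holds in (i) for $J$ and for $J'$, then it holds for $J\cap J'$.
\end{enumerate}
\end{lemma}

The set $D$ will index a greedily chosen basis for the space of functions on $A$. This construction is a version of the coloured shifting of Babson and Novik \cite{BN}, which is based on Kalai's algebraic shifting \cite{Kalai}. The chain condition enters only through the next lemma. For $n=2$, that lemma implies that weak $k$-antichains are $(k,k)$-stress free in the sense of Kalai, Nevo and Novik \cite{KNN}, a statement closely related to the Gr\"obner bases of determinantal ideals \cite{Sturmfels}.

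For $\tau>0$, let $U(\tau)$ be the real vector space spanned by the functions on $\ZZ^n$ of the form $x\mapsto\tau^{x_i}h(\pi_i(x))$, where $i\in[n]$ and $h:\ZZ^{n-1}\to\RR$ is arbitrary.

\begin{lemma}\label{lemma_span}
If $A\subseteq\ZZ^n$ is a finite weak $k$-antichain, then there are $\tau_0,\dots,\tau_{k-1}>0$ such that every function $A\to\RR$ is the restriction of an element of $U(\tau_0)+\dots+U(\tau_{k-1})$.
\end{lemma}

\begin{proof}
We use induction on $k$, starting with $k=0$, when $A$ is empty. Let $M$ be the set of $y\in A$ for which there is no $x\in A$ with $x\ll y$. Then $A\setminus M$ is a weak $(k-1)$-antichain. Write $\delta_y$ for the indicator function of a point $y$. By induction, there are $\tau_0,\dots,\tau_{k-2}$ such that for each $y\in A\setminus M$ some $w_y\in U(\tau_0)+\dots+U(\tau_{k-2})$ agrees with $\delta_y$ on $A\setminus M$. The functions $w_y$ $(y\in A\setminus M)$ and $\delta_y$ $(y\in M)$, restricted to $A$, form a basis of $\RR^A$.

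Fix $y\in M$. Let $\chi_i(x)$ be $1$ if $x_i\geq y_i$ and $0$ otherwise, and put
\[u_{y,\tau}(x)=\tau^{\sum_j(x_j-y_j)}\left(\prod_{i=1}^n\chi_i(x)-\prod_{i=1}^n(\chi_i(x)-1)\right).\]
When the bracket is expanded, the term $\chi_1\cdots\chi_n$ cancels, and each remaining term is independent of some coordinate. Hence $u_{y,\tau}\in U(\tau)$. The second product vanishes unless $x\ll y$, so it vanishes on $A$. Thus for $x\in A$ the value $u_{y,\tau}(x)$ is $\tau^{\sum_j(x_j-y_j)}$ if $x\geq y$, and is $0$ otherwise. It follows that $u_{y,\tau}\to\delta_y$ on $A$ as $\tau\to0$.

By continuity of the determinant, for sufficiently small $\tau>0$ the functions $w_y$ $(y\in A\setminus M)$ and $u_{y,\tau}$ $(y\in M)$ also restrict to a basis of $\RR^A$. Take $\tau_{k-1}$ to be such a $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_downset}]
After a translation, $A\subseteq\{0,\dots,L\}^n$ for some $L$. Let $\FF$ be the field of rational functions over $\RR$ in indeterminates $z_{i,a}$ ($i\in[n]$, $a\in\ZZZ$). For $\alpha\in\ZZZ^n$, define $v_\alpha\in\FF^A$ by
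\[v_\alpha(x)=\prod_{i=1}^nz_{i,\alpha_i}^{x_i}.\]
By the Vandermonde determinant, for each $i$ the functions $b\mapsto z_{i,a}^b$ $(a\geq0)$ span all functions $\{0,\dots,L\}\to\FF$. Taking products, we see that if $J\subseteq[n]$ and the values $\alpha_i$ for $i\notin J$ are fixed, then the corresponding $v_\alpha$ span exactly the space of functions
\begin{equation}\label{eq_space}
x\mapsto h(p_J(x))\prod_{i\notin J}z_{i,\alpha_i}^{x_i},\qquad h:p_J(A)\to\FF.
\end{equation}

We first show that the $v_\alpha$ with $\alpha\in X_{n,k}$ span $\FF^A$. Form a matrix with a row for each $x\in A$ and a column for each triple $(i,a,y)$ with $i\in[n]$, $0\leq a<k$ and $y\in\pi_i(A)$, the entry being $z_{i,a}^{x_i}$ if $\pi_i(x)=y$ and $0$ otherwise. By Lemma \ref{lemma_span}, substituting $z_{i,a}=\tau_a$ gives a real matrix of rank $|A|$. So some $|A|\times|A|$ minor is a non-zero polynomial, and the columns span $\FF^A$. By \eqref{eq_space} with $J=[n]\setminus\{i\}$, the column $(i,a,y)$ is a combination of vectors $v_\alpha$ with $\alpha_i=a$. All such $\alpha$ lie in $X_{n,k}$, as required.

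Now order the points of $\ZZZ^n$ by the number of their coordinates which are at least $k$, breaking ties lexicographically. This is a well-order, which we denote by $\lhd$, and $X_{n,k}$ precedes its complement. Writing $e_i$ for the $i$th unit vector, we also have
\begin{enumerate}[(a)]
\item $\alpha\lhd\alpha+e_i$;
\item if $\beta\lhd\alpha$ and $\beta_i=\alpha_i$, then $\beta+e_i\lhd\alpha+e_i$.
\end{enumerate}
Let $D$ be the set of $\alpha$ for which $v_\alpha$ is not in the span of $\{v_\beta:\beta\lhd\alpha\}$. Then $(v_\alpha)_{\alpha\in D}$ is a basis of $\FF^A$, so $|D|=|A|$, and the previous paragraph shows that $D\subseteq X_{n,k}$.

To see that $D$ is a down-set, suppose that $\alpha\notin D$, so that $v_\alpha$ is a linear combination of vectors $v_\beta$ with $\beta\lhd\alpha$. Fix $i$, let $a=\alpha_i$, and apply to this relation the automorphism of $\FF$ exchanging $z_{i,a}$ and $z_{i,a+1}$. It sends $v_\beta$ to $v_{\beta'}$, where $\beta'=\beta+e_i$ if $\beta_i=a$, $\beta'=\beta-e_i$ if $\beta_i=a+1$, and $\beta'=\beta$ otherwise. If $\beta\lhd\alpha$ then $\beta'\lhd\alpha+e_i$, by (b) in the first case and by (a) in the other two. Since $\alpha'=\alpha+e_i$, we get $\alpha+e_i\notin D$.

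Finally, let $W_J$ be the span of all $v_\alpha$ with $\alpha$ supported in $J$, and let $D_J$ be the set of points of $D$ supported in $J$. We have $\dim W_J=|p_J(A)|$ by \eqref{eq_space}, and $|D_J|=|p_J(D)|$ as $D$ is a down-set. The vectors $(v_\alpha)_{\alpha\in D_J}$ are independent and lie in $W_J$. This proves (i), with equality exactly when they span $W_J$. If equality holds for $J$ and $J'$, then, as $(v_\alpha)_{\alpha\in D}$ is a basis, $W_J\cap W_{J'}$ is spanned by the $v_\alpha$ with $\alpha\in D_J\cap D_{J'}=D_{J\cap J'}$. Since $W_{J\cap J'}\subseteq W_J\cap W_{J'}$, this gives (ii).
\end{proof}

\section{The explicit bound}

In this section we deduce the following theorem from Lemma \ref{lemma_downset}. The way the pieces fit together will be the same for the exact result.

\explicitresult*

Let $Y_l$ be the set of points of $\ZZZ^n$ with exactly $l$ non-zero coordinates, and write $f_l(D)=|D\cap Y_l|$. The \textit{shadow} $\partial F$ of a set $F\subseteq Y_l$ consists of the points obtained from points of $F$ by replacing one non-zero coordinate with $0$. If $D$ is a finite down-set, then $\partial(D\cap Y_l)\subseteq D\cap Y_{l-1}$. Also, $|p_J(D)|$ counts the points of $D$ supported in $J$, so
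\begin{equation}\label{eq_sigma}
\sigma_d(D)=\sum_{l=0}^d\binom{n-l}{n-d}f_l(D).
\end{equation}

\begin{lemma}\label{lemma_signs}
Let $D\subseteq\ZZZ^n$ be a finite down-set and let $f_0^*,\dots,f_n^*$ be real numbers with sum $|D|$. Suppose that whenever $f_l(D)>f_l^*$, we have $f_j(D)\geq f_j^*$ for all $j<l$. Then
\[\sigma_d(D)\geq\sum_{l=0}^d\binom{n-l}{n-d}f_l^*,\]
and equality implies that $f_l(D)=f_l^*$ for all $l\leq d$.
\end{lemma}

\begin{proof}
Let $\Delta_j=\sum_{l\leq j}(f_l(D)-f_l^*)$, so that $\Delta_n=0$. If $\Delta_j<0$, then some term with index at most $j$ is negative and some term with index greater than $j$ is positive, contrary to the hypothesis. So every $\Delta_j$ is non-negative. By \eqref{eq_sigma} and the identity $\binom{n-l}{n-d}=\sum_{j=l}^d\binom{n-j-1}{n-d-1}$, the difference between the two sides of the claimed inequality is $\sum_{j=0}^d\binom{n-j-1}{n-d-1}\Delta_j$. All these coefficients are positive, and both statements follow.
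\end{proof}

To check the hypothesis of Lemma \ref{lemma_signs} we need lower bounds on shadows. For $l<n$ we use the following inequality of Frankl, F\"uredi and Kalai \cite{FFK}, of which we include a short proof. For finite $F\subseteq Y_l$, write $\mu(F)=|F|/\binom nl$.

\begin{lemma}\label{lemma_realshadow}
If $1\leq l\leq n$ and $F\subseteq Y_l$ is finite and non-empty, then $\mu(\partial F)\geq\mu(F)^{(l-1)/l}$.
\end{lemma}

\begin{proof}
We use induction on $l$, for all $n\geq l$ at once. For $l=1$ both sides equal $1$. Let $l\geq2$, put $\eta=\mu(\partial F)$, and let $\theta_i$ be the proportion of points of $\partial F$ whose $i$th coordinate is non-zero. The mean of the $\theta_i$ is $\theta=(l-1)/n$. For $a\geq1$, let $F_{i,a}=\{\pi_i(x):x\in F,\ x_i=a\}$, and compute $\mu$ for this set and its shadow in dimension $n-1$. We have $|F_{i,a}|\leq(1-\theta_i)|\partial F|$ and $\sum_a|\partial F_{i,a}|\leq\theta_i|\partial F|$, that is,
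\[\mu(F_{i,a})\leq\frac{1-\theta_i}{1-\theta}\,\eta\qquad\text{and}\qquad\sum_{a\geq1}\mu(\partial F_{i,a})\leq\frac{\theta_i}{\theta}\,\eta.\]
By induction, $\mu(F_{i,a})\leq\mu(F_{i,a})^{1/(l-1)}\mu(\partial F_{i,a})$. Therefore
\[\mu(F)=\frac1n\sum_{i,a}\mu(F_{i,a})\leq\eta^{l/(l-1)}\cdot\frac1n\sum_{i=1}^n\frac{\theta_i}{\theta}\left(\frac{1-\theta_i}{1-\theta}\right)^{1/(l-1)}\leq\eta^{l/(l-1)},\]
where the last step uses the concavity of $u(1-u)^{1/(l-1)}$ on $[0,1]$.
\end{proof}

For $l=n$ we need to use the fact that $D\subseteq X_{n,k}$. Let $\one=(1,\dots,1)$ and $K(D)=(D\cap Y_n)-\one$. (The same translation is used by Chong and Nevo \cite{CN} to bound Betti numbers of balanced complexes.) If $D$ is a down-set in $X_{n,k}$, then $K(D)$ is a down-set in $X_{n,k-1}$, where $X_{n,0}=\emptyset$. Moreover, splitting the shadow according to the position of the zero gives
\begin{equation}\label{eq_top}
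|\partial F|=\sigma_{n-1}(F-\one)\qquad\text{for every finite }F\subseteq Y_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem_explicit}]
We prove the first statement by induction on $k$. By Lemma \ref{lemma_downset}, we may replace $A$ with a down-set $D\subseteq X_{n,k}$. Put $s=t-1$, and let
\[f_l^*=\binom nl s^l\quad(0\leq l<n),\qquad f_n^*=\phi_{k-1}(s)=s^n-(t-k)_+^n.\]
These numbers are non-negative and have sum $\phi_k(t)=|D|$, and $f_0(D)=1=f_0^*$.

We claim that if $l\geq2$ and $f_l(D)>f_l^*$, then $f_{l-1}(D)>f_{l-1}^*$. For $l<n$ this follows from Lemma \ref{lemma_realshadow}. If $l=n$, then $K(D)$ is non-empty, so $k\geq2$ and $|K(D)|=\phi_{k-1}(s')$ for some $s'\geq1$ with $s'>s$. By \eqref{eq_top} and the induction hypothesis,
\[f_{n-1}(D)\geq\sigma_{n-1}(K(D))\geq n(s')^{n-1}>f_{n-1}^*.\]
This proves the claim. So Lemma \ref{lemma_signs} applies, and gives
\[\sigma_d(D)\geq\sum_{l=0}^d\binom{n-l}{n-d}\binom nl s^l=\binom nd\sum_{l=0}^d\binom dl s^l=\binom nd t^d.\]

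For the second statement, let $m=\phi_k(t)$ be large, so that $t=(m/(kn))^{1/(n-1)}+O(1)$. Put
\[G(t)=knt^{n-1}-\phi_k(t)=\binom n2k^2t^{n-2}+O(t^{n-3}).\]
Both $G(t)$ and $G(\lceil t\rceil)$ have the asymptotic form claimed for $g_k(n,m)$, and we have just shown that $g_k(n,m)\geq G(t)$. So it is enough to prove that the initial segment $I$ of $X_{n,k}$ of size $m$ has $\gap_k(I)\leq G(N)+O(1)$, where $N=\lceil t\rceil$. Note that $I$ is a down-set, since $x\leq y$ implies $x\preceq y$, and that $I\subseteq A_N$, since $A_N$ is an initial segment of size $\phi_k(N)$.

Let $y$ be the last point of $I$. If $x\in I$ and $x_i=0$, then the $k$ points $x+ae_i$ $(0\leq a<k)$ all lie in $I$ unless $x\preceq y\prec x+(k-1)e_i$. In the latter case $V(x)$ and $V(y)$ have the same elements greater than $n(k-1)$. So $y$ determines the positions and values of the coordinates of $x$ which are at least $k$, leaving at most $k^n$ possibilities for $x$. Writing $\nu(x)$ for the number of coordinates of $x$ smaller than $k$, we deduce that $k\sigma_{n-1}(I)\leq\sum_{x\in I}\nu(x)+O(1)$. As $\nu\geq1$ on $X_{n,k}$, it follows that
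\[\gap_k(I)\leq\sum_{x\in A_N}(\nu(x)-1)+O(1)=G(N)+O(1).\qedhere\]
\end{proof}

\section{The exact result}

We now turn to our main theorem.

\exactresult*

The map $V$ identifies $Y_l$ with the family of $l$-sets of positive integers having no two elements congruent modulo $n$. It takes $\partial$ to the usual shadow and $\prec$ to the colexicographic order. So the coloured version of the Kruskal--Katona theorem can be stated as follows.

\begin{theorem}[Frankl, F\"uredi and Kalai \cite{FFK}]\label{theorem_ffk}
Let $1\leq l\leq n$, let $F\subseteq Y_l$ be finite, and let $C$ be the initial segment of the balanced order on $Y_l$ with $|C|=|F|$. Then $|\partial F|\geq|\partial C|$.
\end{theorem}

We also need a way of comparing points from different sets $Y_l$. If $x\in\ZZZ^n$ has a zero coordinate, let $x^+$ be obtained by changing its first zero coordinate to $1$.

\begin{lemma}\label{lemma_plus}
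If $x\in Y_j$, $y\in Y_l$, $j<l$ and $x\prec y$, then $x^+\preceq y$. If in addition $y\in X_{n,k}$, then $x^+\in X_{n,k}$.
\end{lemma}

\begin{proof}
Let $i$ be the position of the first zero of $x$, so that $V(x^+)=V(x)\cup\{i\}$. Let $r\in V(y)$ be the largest element of $V(x)\triangle V(y)$. If $r>i$, then $x^+\prec y$. Otherwise $V(x)$ and $V(y)$ have the same elements greater than $i$, and in particular $x_q=y_q$ whenever $x_q\geq2$. If $q\in V(y)$ and $q<i$, then $y_q=1$ and $x_q\neq0$, so $x_q=1$ and $q\in V(x)$. Hence $V(y)\subseteq V(x^+)$, and comparing sizes gives $y=x^+$.

The last statement holds for $k\geq2$ because $x^+$ has a coordinate equal to $1$. For $k=1$ it holds because $j+1\leq l<n$.
\end{proof}

\begin{lemma}\label{lemma_compare}
Suppose that $k=1$, or that Theorem \ref{theorem_exact} holds with $k-1$ in place of $k$. Let $D\subseteq X_{n,k}$ be a finite down-set, and let $I$ be a finite initial segment of the balanced order on $X_{n,k}$. If $f_l(D)>f_l(I)$, then $f_j(D)\geq f_j(I)$ for all $j<l$.
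\end{lemma}

\begin{proof}
For $0\leq j\leq n$, let $C_j$ be the initial segment of $Y_j\cap X_{n,k}$ of size $f_j(D)$. We first show that $\partial C_j\subseteq C_{j-1}$ for $j\geq1$.

The set $\partial C_j$ is an initial segment of $Y_{j-1}$. Indeed, suppose that $x\prec x'$ are in $Y_{j-1}$ and $x'$ is in the shadow of some $y\in C_j$. Then $x\prec y$, so Lemma \ref{lemma_plus} gives $x^+\in C_j$, and hence $x\in\partial C_j$. As $\partial(D\cap Y_j)\subseteq D\cap Y_{j-1}$, it remains to check that
\[|\partial C_j|\leq|\partial(D\cap Y_j)|.\]
For $j<n$ we have $Y_j\subseteq X_{n,k}$, and this is Theorem \ref{theorem_ffk}. For $j=n$ and $k=1$ both sets are empty. For $j=n$ and $k\geq2$, subtracting $\one$ is an order-preserving bijection from $Y_n\cap X_{n,k}$ to $X_{n,k-1}$. So $C_n-\one$ is the initial segment of $X_{n,k-1}$ of size $|K(D)|$, and the inequality follows from \eqref{eq_top} and Theorem \ref{theorem_exact} for $k-1$.

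Now assume that $f_l(D)>f_l(I)$, and pick $y\in C_l\setminus I$. Let $j<l$ and $x\in I\cap Y_j$, so that $x\prec y$. Apply the operation $x\mapsto x^+$ a total of $l-j$ times. By Lemma \ref{lemma_plus}, we reach a point of $Y_l\cap X_{n,k}$ which is no later than $y$, and so lies in $C_l$. Taking shadows $l-j$ times, we find that $x\in C_j$. Thus $I\cap Y_j\subseteq C_j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_exact}]
We use induction on $k$. Let $D$ be given by Lemma \ref{lemma_downset}. By Lemma \ref{lemma_compare}, we may apply Lemma \ref{lemma_signs} with $f_l^*=f_l(I)$. Since $I$ is a down-set, \eqref{eq_sigma} then gives $\sigma_d(A)\geq\sigma_d(D)\geq\sigma_d(I)$.
\end{proof}

The same argument works when $A$ is confined to a box.

\begin{theorem}\label{theorem_box}
Let $Q=\prod_{i=1}^n\{0,\dots,N_i-1\}$, where the $N_i$ are any positive integers. If $A\subseteq Q$ is a weak $k$-antichain, and $I$ is the initial segment of the balanced order on $X_{n,k}\cap Q$ with $|I|=|A|$, then $\sigma_d(A)\geq\sigma_d(I)$ for all $1\leq d\leq n-1$.
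\end{theorem}

\begin{proof}
Theorem \ref{theorem_ffk} remains true with $Y_l\cap Q$ in place of $Y_l$. This is due to Mermin and Murai \cite{MM} when the $N_i$ are suitably ordered, and to Chong \cite{Chong} in general. The down-set $D$ from Lemma \ref{lemma_downset} has $|p_{\{i\}}(D)|\leq N_i$ for each $i$, so it lies in $X_{n,k}\cap Q$; in particular, $I$ exists. We can therefore run the argument above inside $Q$, by induction on $k$ for all boxes at once, with two changes. First, to form $x^+$ we use the first zero coordinate $i$ with $N_i\geq2$. The proof of Lemma \ref{lemma_plus} is unaffected, as $y_q=1$ implies $N_q\geq2$. Second, in the case $j=n$ of Lemma \ref{lemma_compare}, either $Y_n\cap X_{n,k}\cap Q$ is empty, or we apply the induction hypothesis to the box with sides $N_i-1$.
\end{proof}

\section{The extremal sets}

It remains to prove the following.

\extremalresult*

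\begin{proof}
Let $D$ be given by Lemma \ref{lemma_downset}, and let $I$ be the initial segment of $X_{n,k}$ of size $|A|$.

(i) If $A$ minimises $\sigma_d$, then $\sigma_d(A)=\sigma_d(D)=\sigma_d(I)$. The first equality shows that $|p_J(D)|=|p_J(A)|$ whenever $|J|=d$. Since $d<n$, every smaller subset of $[n]$ is an intersection of sets of size $d$, so Lemma \ref{lemma_downset}(ii) gives $\sigma_{d'}(A)=\sigma_{d'}(D)$ for $d'\leq d$. By Lemmas \ref{lemma_compare} and \ref{lemma_signs}, the second equality shows that $f_l(D)=f_l(I)$ for all $l\leq d$. So $\sigma_{d'}(D)=\sigma_{d'}(I)$ by \eqref{eq_sigma}, and $A$ minimises $\sigma_{d'}$.

(ii) For positive integers $b_1,\dots,b_n$, let $\Phi(b)=\prod_ib_i-\prod_i(b_i-k)_+$. This is the number of points of $X_{n,k}$ in $\prod_i\{0,\dots,b_i-1\}$. We may assume that $N_1\geq\dots\geq N_n$. Then the box $\prod_i\{0,\dots,N_i-1\}$ consists of the points $x$ with $V(x)\subseteq\{1,\dots,\sum_i(N_i-1)\}$, so $I$ is its intersection with $X_{n,k}$. Hence
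\[\sigma_j(I)=\sum_{|J|=j}\prod_{i\in J}N_i\qquad(1\leq j\leq n-1).\]
If $A$ lies in a product of the stated form, it follows that $\sigma_d(A)\leq\sigma_d(I)$, so $A$ minimises $\sigma_d$.

Conversely, suppose that $A$ minimises $\sigma_d$. Let $S_i=p_{\{i\}}(A)$ and $b_i=|S_i|$. By (i) we have $\sum_ib_i=\sum_iN_i$. Also $D\subseteq X_{n,k}\cap\prod_i\{0,\dots,b_i-1\}$, so $\Phi(b)\geq|D|=\Phi(N_1,\dots,N_n)$. Suppose that two of the $b_i$ differ by at least $2$, say $b_1\geq b_2+2$, and replace $(b_1,b_2)$ with $(b_1-1,b_2+1)$. This increases $b_1b_2$ by $c=b_1-b_2-1>0$. It increases $(b_1-k)_+(b_2-k)_+$ by $c$ if $b_2\geq k$, and leaves it equal to $0$ otherwise. So $\Phi$ increases by at least
\[c\left(\prod_{i\geq3}b_i-\prod_{i\geq3}(b_i-k)_+\right),\]
which is positive as $n\geq3$. Repeating this step leads to a permutation of $(N_1,\dots,N_n)$, so $\Phi(b)<\Phi(N_1,\dots,N_n)$, a contradiction. Thus the $b_i$ differ by at most $1$, and so they are the $N_i$ in some order.
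\end{proof}

Tsai \cite{Tsai} showed that all inclusion-maximal weak $k$-antichains in a box have the same size. So the minimisers in (ii) are exactly the maximal weak $k$-antichains in products of the stated form. The condition $n\geq3$ is necessary: for $N>k$, the set $X_{2,k}\cap([0,N]\times[0,N-2])$ has the same size and the same value of $\sigma_1$ as $A_N$. For sizes not covered by (ii), we do not have a complete description of the minimisers.

\begin{remark*}
One might expect a set with nearly minimal gap to lie mostly in a small product, but this is false already for $n=4$ and $k=1$. Let $r=q^2$, $s=q^3$ and $N=rs$ for a large integer $q$, and let $h$ be a bijection from $\{0,\dots,r-1\}^3$ to $\{-r^3,\dots,-1\}$ such that $v\leq w$ implies $h(v)\geq h(w)$. Put $A=B\cup T$, where
\[B=\bigcup_v\big(sv+\{0,\dots,s\}^3\big)\times\{h(v)\},\qquad T=\big(X_{3,1}\cap[0,N]^3\big)\times\{1,\dots,N\}.\]
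If $x\ll y$ in $A$, then $y\notin T$, so both points are in $B$. Their indices $v$ and $w$ then satisfy $v\leq w$ and $h(v)<h(w)$, which is impossible. So $A$ is a weak antichain. We have $|A|=r^3(s+1)^3+N(3N^2+3N+1)\sim4N^3$, $|\pi_4(A)|=(N+1)^3$, and $|\pi_i(A)|=r^3(s+1)^2+N(N+1)^2$ for $i\leq3$. Hence
\[\gap_1(A)=6N^2+5N+1+r^3(3s+2)\sim6N^2\sim g_1(4,|A|).\]
However, $B$ contains asymptotically a quarter of the points of $A$, and is spread evenly over $N^{6/5}$ values of the last coordinate. So a product of sets of size $O(N)$ contains at most $(3/4+o(1))|A|$ points of $A$.
\end{remark*}

\end{document}
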